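\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\Tr{\mathrm{Tr}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\chao{\mathrm{chao}}
\def\near{\mathrm{near}}
\def\tSG{\widetilde{SG}}

\begin{document}

\centerline{\LARGE Optimal inequalities between quasi-arithmetic means}
\medskip
\centerline{\LARGE and quadratic or geometric type means for matrices}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any number of matrices $Z_1,\dots,Z_m$, any weights $w_i$ and any $r>0$, we find all normalized
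quadratic expressions $\sum_{i,k}Q_{ik}Z_i^*Z_k$ whose eigenvalues are dominated by those of the power
mean $(\sum_iw_i(Z_iZ_i^*)^r)^{1/r}$. There is a largest one, and the domination comes from an explicit
operator inequality. A special case is a matrix Maclaurin inequality with the best exponent $2-2/m$,
which for $m=2$ is the Bhatia--Kittaneh--Drury inequality. We then complete Hiai's classification of the
inequalities between quasi-geometric type means and quasi-arithmetic means: a necessary and sufficient
condition on the parameters is given for each of his means in each of his six matrix orderings. For the
weighted spectral geometric mean the condition is $\max\{\alpha,1-\alpha\}p\le q$ in the eigenvalue order
and $p\le\min\{q,1\}$ in the near order. The classification is extended to spectral means of three or
more matrices, where the first threshold changes to $p\le q$.

\bigskip\noindent
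{\it 2020 Mathematics Subject Classification:} 15A45, 15A42, 47A64

\medskip\noindent
{\it Keywords and phrases:} matrix power mean, spectral geometric mean, R\'enyi mean,
arithmetic-geometric mean inequality, Maclaurin inequality, near order, entrywise eigenvalue order
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{Sec-1}

Let $0<\alpha<1$. For positive definite matrices $A,B$ the weighted geometric mean
\[
A\#_\alpha B:=A^{1/2}(A^{-1/2}BA^{-1/2})^\alpha A^{1/2}
\]
is below $(1-\alpha)A+\alpha B$ in the Loewner order. Frenkel, Mosonyi, Vrana and Weiner \cite{FMVW} showed
that this property singles out $\#_\alpha$ among the geometric type means that respect direct sums and
tensor products. For the other means the arithmetic-geometric mean inequality has to be sought in weaker
orderings. The best known results of this kind concern eigenvalues $\lambda_j$ and singular values $s_j$:
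\begin{equation}\label{F-1.1}
s_j(A^{1-\alpha}B^\alpha)\le\lambda_j((1-\alpha)A+\alpha B),\qquad
s_j(AB)^{1/2}\le\lambda_j\Bigl({A+B\over2}\Bigr).
\end{equation}
The first is Ando's Young inequality \cite{An}. The second was asked for by Bhatia and Kittaneh \cite{BK}
and proved by Drury \cite{Dr}; a part of the proof was simplified by Lin \cite{Li}.

Hiai \cite{Hi} proposed to determine all inequalities of the form
\begin{equation}\label{F-1.2}
\cM_{\alpha,p}(A,B)\ \triangleleft\ \cA_{\alpha,q}(A,B):=((1-\alpha)A^q+\alpha B^q)^{1/q},
\end{equation}
where $\cM_{\alpha,p}(A,B)=\cM_\alpha(A^p,B^p)^{1/p}$ comes from one of six standard means and
$\triangleleft$ is one of six orderings, from the Loewner order down to the comparison of traces. He solved
the problem for the arithmetic, Log-Euclidean and geometric means. For the R\'enyi mean $R_{\alpha,p}$ and the
two spectral geometric means $SG_{\alpha,p}$ and $\tSG_{\alpha,p}$ he left gaps, stated as
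\cite[Problems 4.15, 4.31 and 4.39]{Hi}. In particular, for $\alpha\ne1/2$ he gave no sufficient condition
for either spectral mean in the eigenvalue order $\le_\lambda$, and none at all for $SG_{\alpha,p}$ in the
near order. Log-majorizations among these means are treated in \cite{Hi2}, and recent comparisons of
related means are found in \cite{IDH,VND}.

The aim of this paper is to close all these gaps, and to identify the general inequality behind the answer.
That inequality holds in any number of variables. Given weights $w_i$ and matrices $Z_i$, put
$\bar Z:=\sum_iw_iZ_i$. We show (Theorem \ref{T-3.3}) that for $0<r\le1$,
\begin{equation}\label{F-1.3}
{1\over r}\,\bar Z^*\bar Z-{1-r\over r}\sum_iw_iZ_i^*Z_i
\ \le_\lambda\ \Bigl(\sum_iw_i(Z_iZ_i^*)^r\Bigr)^{1/r},
\end{equation}
and that the left side is the largest normalized quadratic expression with this property. For instance,
\begin{equation}\label{F-1.4}
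{1\over m(m-1)}\sum_{i\ne k}Z_i^*Z_k\ \le_\lambda\ \Bigl({1\over m}\sum_{i=1}^m|Z_i^*|^t\Bigr)^{2/t}
\end{equation}
holds for all matrices exactly when $t\ge2-2/m$. For $m=2$ this is Drury's theorem, which thereby receives a
proof of a few lines, valid in any von Neumann algebra.

From \eqref{F-1.3} we obtain an exact scalar criterion for a whole class of means containing the spectral
geometric and the Wasserstein means (Theorem \ref{T-4.1}). For Hiai's spectral means the outcome is
\begin{align*}
SG_{\alpha,p}\le_\lambda\cA_{\alpha,q}&\iff\max\{\alpha,1-\alpha\}p\le q,\\
\tSG_{\alpha,p}\le_\lambda\cA_{\alpha,q}&\iff\alpha\le1/2\ \mbox{ and }\ (1-\alpha)p\le q.
\end{align*}
The near order needs a different argument, and there we prove
\[
SG_{\alpha,p}\le_\near\cA_{\alpha,q}\iff p\le\min\{q,1\}.
\]
Except at $q=1$, this range is strictly smaller than the one allowed by the necessary condition that Hiai
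derived from $2\times2$ matrices. Our counterexample for $p>q$ uses $3\times3$ matrices. The R\'enyi mean
is treated as well, since the classification needs it. For $\alpha=1/2$ that entry is Drury's theorem, and
we claim no priority for the entry in general.

The paper is organized as follows. Section \ref{Sec-2} fixes the means and the orderings and lists the known
results that we use. Section \ref{Sec-3} proves \eqref{F-1.3} and its optimality, together with one
computation for $2\times2$ matrices that serves for most of the necessity proofs. Section \ref{Sec-4} treats
\eqref{F-1.2} mean by mean, extends the answer to spectral means of several matrices, and ends with a table of
all the conditions. Section \ref{Sec-5} contains some remarks.

\section{Preliminaries}\label{Sec-2}

We denote by $\bM_n$ the complex $n\times n$ matrices and by $\bM_n^{++}$ the positive definite ones. The
phrase ``for all $A,B>0$'' includes all sizes $n$. The eigenvalues of a Hermitian matrix $X$ are
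$\lambda_1(X)\ge\dots\ge\lambda_n(X)$. Throughout, $0<\alpha<1$, $p,q>0$, $m\ge2$, and
$w=(w_1,\dots,w_m)^T$ is a vector of strictly positive weights with sum $1$.

\subsection{Quasi matrix means}\label{Sec-2.1}

We write $\#$ for $\#_{1/2}$. This mean is symmetric, monotone in each variable and compatible with inversion.
For $A>0$ and $B\ge0$ the matrix $A^{-1}\#B$ is the only positive semidefinite solution $X$ of $XAX=B$. The
following means will be used; see \cite[Sec.~2.1]{Hi} for the origins of (i)--(iv).

(i)\enspace
The quasi-arithmetic mean is $\cA_{w,q}(A_1,\dots,A_m):=(\sum_iw_iA_i^q)^{1/q}$. For $w=(1-\alpha,\alpha)^T$
it is $\cA_{\alpha,q}$. The quasi-harmonic mean is
$\cH_{\alpha,p}(A,B):=\cA_{\alpha,p}(A^{-1},B^{-1})^{-1}$.

(ii)\enspace
The R\'enyi mean is $R_{\alpha,p}(A,B):=(A^{(1-\alpha)p/2}B^{\alpha p}A^{(1-\alpha)p/2})^{1/p}$.

(iii)\enspace
The weighted version of Fiedler and Pt\'ak's spectral geometric mean \cite{FP} is
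$F_\alpha(A,B):=(A^{-1}\#B)^\alpha A(A^{-1}\#B)^\alpha$, and $SG_{\alpha,p}(A,B):=F_\alpha(A^p,B^p)^{1/p}$.

(iv)\enspace
The second weighted version is
$\widetilde F_\alpha(A,B):=(A^{-1}\#_\alpha B)^{1/2}A^{2(1-\alpha)}(A^{-1}\#_\alpha B)^{1/2}$, and
$\tSG_{\alpha,p}(A,B):=\widetilde F_\alpha(A^p,B^p)^{1/p}$. Note that $\tSG_{1/2,p}=SG_{1/2,p}$.

(v)\enspace
For a function $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ we put
\[
M_{f,p}(A,B):=\bigl(f(X)A^pf(X)\bigr)^{1/p},\qquad X:=A^{-p}\#B^p.
\]
For $p=1$ and operator monotone $f$ these are the alternative means of \cite{DFKC}. The choice
$f(x)=x^\alpha$ gives $SG_{\alpha,p}$, and $f(x)=1-\alpha+\alpha x$ with $p=1$ gives the Wasserstein mean
\cite{BJL}.

(vi)\enspace
We call $F>0$ a \emph{$w$-spectral mean} of $A_1,\dots,A_m>0$ if
\begin{equation}\label{F-2.1}
A_i=X_iFX_i\quad\mbox{with}\quad X_i>0,\quad\sum_iw_i\log X_i=0,
\end{equation}
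that is, if $\sum_iw_i\log(F^{-1}\#A_i)=0$; see \cite{KM}. For $w=(1-\alpha,\alpha)^T$, \eqref{F-2.1} says
that $X_1=X^{-\alpha}$ and $X_2=X^{1-\alpha}$ with $XA_1X=A_2$, so $F=F_\alpha(A_1,A_2)$. For $m\ge3$ our
statements concern every solution $F$, and uniqueness is not needed.

\subsection{Matrix order relations}\label{Sec-2.2}

For $X,Y>0$ the chaotic order $X\le_\chao Y$ means $\log X\le\log Y$, and the near order $X\le_\near Y$ of
Dumitru and Franco \cite{DF} means $X\#Y^{-1}\le I$. For Hermitian $X,Y$ we write $X\le_\lambda Y$ if
$\lambda_j(X)\le\lambda_j(Y)$ for all $j$. The weak log-majorization $X\prec_{w\log}Y$ and the weak
majorization $X\prec_wY$ compare the products and the sums of the $k$ largest eigenvalues for all $k$, and
$X\le_\Tr Y$ means $\Tr\,X\le\Tr\,Y$. Each of the relations
\begin{equation}\label{F-2.2}
\le,\quad\le_\chao,\quad\le_\near,\quad\le_\lambda,\quad\prec_{w\log},\quad\prec_w,\quad\le_\Tr
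\end{equation}
implies the next one \cite[Proposition 2.4]{Hi}. A relation between two means written without variables, such
as $SG_{\alpha,p}\le_\lambda\cA_{\alpha,q}$, is understood to hold for all $A,B>0$. For the means
(ii)--(iv) it then extends to $A,B\ge0$, provided in (iii) and (iv) that the support of $A$ contains that of
$B$ \cite[Theorem 2.6]{Hi}. We use the following known facts.

\begin{itemize}
\item[(K1)] If $p\le q$, then $\sum_iw_iA_i^p\le(\sum_iw_iA_i^q)^{p/q}$, since $x^{p/q}$ is operator
concave. Hence $\cA_{w,p}\le_\lambda\cA_{w,q}$.
\item[(K2)] (Ando--Hiai \cite{AH}) If $X,Y>0$ and $X\#Y\le I$, then $X^t\#Y^t\le I$ for $t\ge1$.
\item[(K3)] (Araki \cite{Ar}) $Y^{t/2}X^tY^{t/2}\prec_{w\log}(Y^{1/2}XY^{1/2})^t$ for $X,Y>0$ and $0<t\le1$.
\item[(K4)] (Ando \cite{An}; see \cite[Proposition 4.9]{Hi}) $R_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ if
$p\le2q$.
\item[(K5)] (\cite[Propositions 4.11, 4.28 and 4.36]{Hi}) If $q\ge1$, then each of $R_{\alpha,p}$,
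$SG_{\alpha,p}$, $\tSG_{\alpha,p}$ is $\le_\Tr\cA_{\alpha,q}$.
\item[(K6)] (\cite[Theorems 4.8, 4.23 and 4.32]{Hi}) For no $p,q$ does one have
$R_{\alpha,p}\le_\near\cA_{\alpha,q}$ or $SG_{\alpha,p}\le_\chao\cA_{\alpha,q}$, nor
$\tSG_{\alpha,p}\le_\near\cA_{\alpha,q}$ when $\alpha\ne1/2$.
\end{itemize}

\section{Quadratic means and power means}\label{Sec-3}

The source of our eigenvalue inequalities is an inequality in the Loewner order. Its proof combines a rational
minorant of $x^r$ with the completion of a square that underlies the joint convexity of $ZN^{-1}Z^*$
\cite{LR}.

\begin{theorem}\label{T-3.1}
Let $Z_1,\dots,Z_m$ be elements of a von Neumann algebra and let $0<r_i\le1$. Put
\[
\bar Z:=\sum_iw_iZ_i,\qquad M:=\sum_iw_i(Z_iZ_i^*)^{r_i},\qquad
N:=\sum_iw_i\bigl(r_iI+(1-r_i)Z_i^*Z_i\bigr).
\]
Then
\begin{equation}\label{F-3.1}
\bar Z^*(M-I)\bar Z\ \ge\ \bar Z^*\bar Z-N.
\end{equation}
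Consequently the spectral projection of $\bar Z^*\bar Z-N$ for $(0,\infty)$ is Murray--von Neumann
equivalent to a subprojection of the spectral projection of $M$ for $(1,\infty)$. For matrices, the number of
positive eigenvalues of $\bar Z^*\bar Z-N$ is at most the number of eigenvalues of $M$ exceeding $1$.
\end{theorem}

\begin{proof}
Set $N_i:=r_iI+(1-r_i)Z_i^*Z_i$, which is invertible. For $x\ge0$ and $0<r\le1$ we have
$x^{1-r}\le r+(1-r)x$ and hence $x^r\ge x/(r+(1-r)x)$. Therefore
\[
(Z_iZ_i^*)^{r_i}\ge Z_iZ_i^*\bigl(r_iI+(1-r_i)Z_iZ_i^*\bigr)^{-1}=Z_iN_i^{-1}Z_i^*.
\]
Expanding $(Z_i^*\bar Z-N_i)^*N_i^{-1}(Z_i^*\bar Z-N_i)\ge0$ we get
\[
\bar Z^*(Z_iZ_i^*)^{r_i}\bar Z\ge\bar Z^*Z_iN_i^{-1}Z_i^*\bar Z\ge\bar Z^*Z_i+Z_i^*\bar Z-N_i.
\]
Averaging with the weights $w_i$ gives $\bar Z^*M\bar Z\ge2\bar Z^*\bar Z-N$, which is \eqref{F-3.1}.

Let $E$ and $E'$ be the two spectral projections, in the order named. For a nonzero $\xi$ in the range of
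$E$, \eqref{F-3.1} gives $\<\bar Z\xi,(M-I)\bar Z\xi\>>0$, so $E'\bar Z\xi\ne0$. Thus the partial isometry in
the polar decomposition of $E'\bar ZE$ has initial projection $E$ and final projection below $E'$.
\end{proof}

The next computation shows where \eqref{F-3.1} is tight. It is a rank one form of the second order
expansions used in \cite{AuH,Hi}.

\begin{lemma}\label{L-3.2}
Let $r>0$, $a_i\in\bR$, $b_i\in\bC$, and let $z_i\in\bC^2$ depend on $\eps$ so that
$z_i=(1+a_i\eps^2+o(\eps^2),\ b_i\eps+o(\eps))^T$ as $\eps\to0$. Put $M:=\sum_iw_i(z_iz_i^*)^r$ and
\[
c:=2r\sum_iw_ia_i+\Big|\sum_iw_ib_i\Big|^2-(1-r)\sum_iw_i|b_i|^2.
\]
Then $\lambda_1(M^{1/q})=1+(c/q)\eps^2+o(\eps^2)$. If $q<1$, then $\Tr\,M^{1/q}$ has the same expansion.
\end{lemma}

\begin{proof}
Since $(z_iz_i^*)^r=\|z_i\|^{2r-2}z_iz_i^*$, the entries of $M$ satisfy
\[
M_{11}=1+\eps^2\sum_iw_i\bigl(2ra_i-(1-r)|b_i|^2\bigr)+o(\eps^2),\quad
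M_{21}=\eps\sum_iw_ib_i+o(\eps),\quad M_{22}=O(\eps^2).
\]
Hence $\lambda_1(M)=M_{11}+|M_{21}|^2+o(\eps^2)=1+c\eps^2+o(\eps^2)$ and $\lambda_2(M)=O(\eps^2)$. For $q<1$
we have $\lambda_2(M)^{1/q}=o(\eps^2)$.
\end{proof}

For $r>0$ define the $m\times m$ matrix
\[
Q_r:={1\over r}\,ww^T-{1-r\over r}\,\diag(w_1,\dots,w_m),
\]
and let $\cQ_r(Z_1,\dots,Z_m):=\sum_{i,k}(Q_r)_{ik}Z_i^*Z_k$, which is the left side of \eqref{F-1.3}. With
$\mathbf 1:=(1,\dots,1)^T$ we have $Q_r\mathbf 1=w$.

\begin{theorem}\label{T-3.3}
Let $r>0$, and let $Q$ be a Hermitian $m\times m$ matrix with $\sum_{i,k}Q_{ik}=1$. Then the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $\sum_{i,k}Q_{ik}Z_i^*Z_k\le_\lambda(\sum_iw_i(Z_iZ_i^*)^r)^{1/r}$ for all $n$ and all
$Z_1,\dots,Z_m\in\bM_n$;
\item[(ii)] the same holds for all $Z_1,\dots,Z_m\in\bM_2$;
\item[(iii)] $Q\le Q_{\min\{r,1\}}$.
\end{itemize}
\end{theorem}

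\begin{proof}
(iii)$\implies$(i).\enspace
The expression $\sum Q_{ik}Z_i^*Z_k$ is increasing in $Q$ for the Loewner order. By this and (K1) we may assume
that $r\le1$ and $Q=Q_r$. With all $r_i=r$ in Theorem \ref{T-3.1} we have
$\bar Z^*\bar Z-N=r(\cQ_r(Z_1,\dots,Z_m)-I)$. Replace each $Z_i$ with $t^{-1/2}Z_i$. We see that for every
$t>0$ the left side of (i) has at most as many eigenvalues exceeding $t$ as the right side. The right side is
positive semidefinite, so (i) follows.

(i)$\implies$(ii) is trivial.

(ii)$\implies$(iii).\enspace
Let $b\in\bC^m$ and $e_1:=(1,0)^T$. First take $Z_i=z_ie_1^*$ with $z_i=(1,\eps b_i)^T$. The left side of (i)
is $(1+\eps^2b^*Qb)e_1e_1^*$. By Lemma \ref{L-3.2} with $q=r$, the largest eigenvalue of the right side is
$1+\eps^2b^*Q_rb+o(\eps^2)$. Hence $Q\le Q_r$, which settles the case $r\le1$.

Now let $r>1$. Since $Q_r-Q\ge0$ and $\mathbf 1^*(Q_r-Q)\mathbf 1=0$, we have $Q\mathbf 1=w$. Take
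$Z_i=\begin{bmatrix}1&b_i\\0&0\end{bmatrix}$. The right side of (i) has rank one, so the left side
\[
\begin{bmatrix}1&w^Tb\\\overline{w^Tb}&b^*Qb\end{bmatrix}
\]
has a nonpositive second eigenvalue. Its determinant is therefore nonpositive, and $Q\le ww^T=Q_1$.
\end{proof}

\begin{corollary}\label{C-3.4}
Let $t>0$. Inequality \eqref{F-1.4} holds for all square matrices $Z_1,\dots,Z_m$ of a common size if and
only if $t\ge2-2/m$.
\end{corollary}

\begin{proof}
Take $w_i=1/m$, $r=t/2$ and $Q=(\mathbf 1\mathbf 1^T-I)/(m(m-1))$. The matrices $Q$ and $Q_r$ agree on
$\mathbf 1$, and on its orthogonal complement they are the scalars $-1/(m(m-1))$ and $-(1-r)/(rm)$. So
Theorem \ref{T-3.3}(iii) means $r\ge1-1/m$.
\end{proof}

For $m=2$ and $t=1$ take $Z_1=AU$ and $Z_2=B$, where $A,B\ge0$ and $U$ is a unitary with $U^*AB=|AB|$.
Then \eqref{F-1.4} is the second inequality in \eqref{F-1.1}.

\section{The quasi-arithmetic-geometric inequalities}\label{Sec-4}

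In this section $r:=q/p$. In the necessity proofs we use singular matrices freely; they are limits of positive
definite ones, and the eigenvalue and trace inequalities in question pass to the limit.

\subsection{$M_{f,p}$ and $SG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.1}

Define the quadratic polynomial
\[
h_r(x):=(1-\alpha+\alpha x)^2-{1-r\over r}\,\alpha(1-\alpha)(x-1)^2.
\]
Let $A,B>0$ and $X:=A^{-1}\#B$. For $Z_1=A^{1/2}$ and $Z_2=XA^{1/2}$ we have $Z_1Z_1^*=A$, $Z_2Z_2^*=B$ and
$\cQ_r(Z_1,Z_2)=A^{1/2}h_r(X)A^{1/2}$. So Theorem \ref{T-3.3} gives
\begin{equation}\label{F-4.1}
A^{1/2}h_r(A^{-1}\#B)A^{1/2}\le_\lambda\cA_{\alpha,r}(A,B),\qquad0<r\le1.
\end{equation}

\begin{theorem}\label{T-4.1}
Let $q\le p$ and let $f:(0,\infty)\to(0,\infty)$ satisfy $f(1)=1$. Then the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $M_{f,p}\le_\lambda\cA_{\alpha,q}$;
\item[(ii)] $M_{f,p}\prec_w\cA_{\alpha,q}$;
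\item[(iii)] $\lambda_1(M_{f,p}(A,B))\le\lambda_1(\cA_{\alpha,q}(A,B))$ for all $A,B\in\bM_2^{++}$;
\item[(iv)] $f(x)^2\le h_r(x)$ for all $x>0$.
\end{itemize}
If $q<1$, they are also equivalent to $M_{f,p}\le_\Tr\cA_{\alpha,q}$.
\end{theorem}

\begin{proof}
Assume (iv) and put $X:=A^{-p}\#B^p$. The matrix $M_{f,p}(A,B)^p$ has the same eigenvalues as
$A^{p/2}f(X)^2A^{p/2}$. By (iv) and \eqref{F-4.1},
\[
A^{p/2}f(X)^2A^{p/2}\le A^{p/2}h_r(X)A^{p/2}\le_\lambda\cA_{\alpha,r}(A^p,B^p)=\cA_{\alpha,q}(A,B)^p.
\]
This is (i). Clearly (i)$\implies$(ii)$\implies$(iii), and (ii) implies the trace inequality.

For the converse fix $x>0$, and let $X:=\diag(1,x)$ and $v:=(1,\eps)^T$. Define $A,B$ by $A^p:=vv^*+\delta I$
and $B^p:=XA^pX$, so that $A^{-p}\#B^p=X$, and let $\delta\searrow0$. In the limit $M_{f,p}(A,B)$ has rank one,
with nonzero eigenvalue $(1+\eps^2f(x)^2)^{1/p}$. The limit of $\cA_{\alpha,q}(A,B)$ is the matrix $M^{1/q}$ of
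Lemma \ref{L-3.2} with $z_1=v$ and $z_2=Xv$, for which $c=rh_r(x)$. Comparing the coefficients of $\eps^2$
shows that (iii) implies (iv), and that the trace inequality implies (iv) when $q<1$.
\end{proof}

\begin{theorem}\label{T-4.2}
For each $\triangleleft\in\{\le_\lambda,\prec_{w\log},\prec_w\}$ we have
$SG_{\alpha,p}\triangleleft\cA_{\alpha,q}$ if and only if $\max\{\alpha,1-\alpha\}p\le q$. Moreover,
$SG_{\alpha,p}\le_\Tr\cA_{\alpha,q}$ if and only if $\max\{\alpha,1-\alpha\}p\le q$ or $q\ge1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T-4.1} with $f(x)=x^\alpha$. If $r\le1$ and $x^{2\alpha}\le h_r(x)$ for all $x>0$, then
$h_r(0)\ge0$ and the coefficient of $x^2$ in $h_r$ is nonnegative. These two conditions say that $r\ge\alpha$
and $r\ge1-\alpha$. Conversely, for $r=\max\{\alpha,1-\alpha\}$ the polynomial $h_r$ is a difference of two
squares, and
\begin{align}
h_{1-\alpha}(x)&=1-2\alpha+2\alpha x\ge x^{2\alpha}&&(\alpha\le1/2),\label{F-4.2}\\
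h_\alpha(x)&=x\bigl(2-2\alpha+(2\alpha-1)x\bigr)\ge x^{2\alpha}&&(\alpha\ge1/2).\nonumber
\end{align}
(This is the scalar refinement of Young's inequality in \cite{HK}.) Larger values of $q$ are covered by (K1),
and the trace inequality for $q\ge1$ by (K5).
\end{proof}

\begin{example}\label{E-4.3}\rm
For $f(x)=1-\alpha+\alpha x$ condition (iv) of Theorem \ref{T-4.1} forces $r=1$. With (K1), this shows that the
quasi Wasserstein mean is $\le_\lambda\cA_{\alpha,q}$ exactly when $p\le q$.
\end{example}

\subsection{$SG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$ in the near order}\label{Sec-4.2}

\begin{theorem}\label{T-4.4}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $SG_{\alpha,p}\le_\near\cA_{\alpha,q}$;
\item[(ii)] $SG_{\alpha,p}(A,B)\le_\near\cA_{\alpha,q}(A,B)$ for all $A,B\in\bM_3^{++}$;
\item[(iii)] $p\le\min\{q,1\}$.
\end{itemize}
\end{theorem}

We state the sufficiency part for any number of variables. The case $p=q=1$ for two variables is implicit in Gan
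and Huang's comparison of $F_\alpha$ with the Wasserstein mean \cite{GH}; see also the near order bounds in
\cite{KM}.

\begin{proposition}\label{P-4.5}
Let $p\le q$, and let $F$ be a $w$-spectral mean of $A_1^p,\dots,A_m^p$. Then
$F^{1/p}\le_\lambda\cA_{w,q}(A_1,\dots,A_m)$. If also $p\le1$, then
$F^{1/p}\le_\near\cA_{w,q}(A_1,\dots,A_m)$.
\end{proposition}

\begin{proof}
Write $A_i^p=X_iFX_i$ as in \eqref{F-2.1}, and put $\bar X:=\sum_iw_iX_i$ and $C:=\cA_{w,q}(A_1,\dots,A_m)$.
Since $x\ge1+\log x$, we have $\bar X\ge I$. By (K1),
\[
\bar XF\bar X=\sum_iw_iA_i^p-\sum_iw_i(X_i-\bar X)F(X_i-\bar X)\le C^p.
\]
Hence $F^{-1}\#C^p\ge F^{-1}\#(\bar XF\bar X)=\bar X\ge I$, that is, $F\le_\near C^p$. The first assertion
follows from \eqref{F-2.2}, and the second from (K2) with $t=1/p$.
\end{proof}

For the necessity part we need two lemmas. The first extracts from the near order a condition on compressions,
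in which the spectral mean no longer appears.

\begin{lemma}\label{L-4.6}
Suppose that $SG_{\alpha,p}(A,B)\le_\near\cA_{\alpha,q}(A,B)$ for all $A,B\in\bM_n^{++}$. Let $P\in\bM_n$ be a
projection, let $A>0$ satisfy $PA^pP\ge P$, and let $B=PBP\ge P$. Then $\<x,\cA_{\alpha,q}(A,B)x\>\ge1$ for
every unit vector $x$ in the range of $P$.
\end{lemma}

\begin{proof}
Put $X:=A^{-p}\#B^p$, $G:=(X^\alpha A^pX^\alpha)^{1/p}$ and $C:=\cA_{\alpha,q}(A,B)>0$. Replacing $B$ with
$B+\delta I$ and letting $\delta\searrow0$, we get $G\#C^{-1}\le I$ from the hypothesis.

Since $XA^pX=B^p$, the support of $X$ is $P$. Work on the range of $P$, and let $Y$ be the compression of $A^p$
to it. Then $Y\ge I$ and $XYX=B^p\ge I$, so
\[
Y\ge(1-\alpha)I+\alpha X^{-2}\ge X^{-2\alpha}.
\]
Thus $X^\alpha YX^\alpha\ge I$ on the range of $P$, and $G\ge P\ge xx^*$. Therefore
\[
I\ge G\#C^{-1}\ge(xx^*)\#C^{-1}=\<x,Cx\>^{-1/2}xx^*.\qedhere
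\]
\end{proof}

\begin{lemma}\label{L-4.7}
Let $s>1$. There are $K\in\bM_3^{++}$ and a unit vector $x\in\bC^3$ such that $\<x,Kx\><1$ and $PK^sP\ge P$,
where $P$ is the projection onto the span of $x$ and $Kx$.
\end{lemma}

\begin{proof}
Since $2^s>2$, we can choose $k_1,k_2>0$ near $0$ and $2$ respectively with $k_1+k_2<2$ and $k_1^s+k_2^s>2$.
For large $t$ let $K:=\diag(k_1,k_2,t)$, and let $x$ be the normalization of $(1,1,t^{-s/2})^T$. Then
$\<x,Kx\>\to(k_1+k_2)/2<1$ as $t\to\infty$.

Every vector in the span of $x$ and $Kx$ has the form $y=(\ell(k_1),\ell(k_2),t^{-s/2}\ell(t))^T$, where
$\ell(k)=a(1-k/t)+bk/t$ with $a,b\in\bC$. For such a vector,
\[
\<y,(K^s-I)y\>=\sum_{i=1}^2(k_i^s-1)|\ell(k_i)|^2+(1-t^{-s})|b|^2.
\]
As $t\to\infty$ this Hermitian form in $(a,b)$ converges to the positive definite form
$(k_1^s+k_2^s-2)|a|^2+|b|^2$. So it is positive definite for large $t$.
\end{proof}

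\begin{proof}[Proof of Theorem \ref{T-4.4}]
(iii)$\implies$(i) is the case $m=2$ of Proposition \ref{P-4.5}, and (i)$\implies$(ii) is trivial. Assume (ii).
Taking direct sums with $1$ shows that the inequality holds in $\bM_2^{++}$ too.

Suppose that $p>q$. Take $K$, $x$ and $P$ from Lemma \ref{L-4.7} with $s=p/q$, and write $Kx=\kappa x+y$ with
$y\perp x$. Then $\kappa<1$ and $Py=y$. For $\eta>0$ define $A$ and $B$ by
\[
A^q:=K,\qquad B^q:=P+\eta^{-1}zz^*,\qquad z:=\eta x-{1-\alpha\over\alpha}\,y.
\]
Then $PA^pP\ge P$ and $B=PBP\ge P$. Since $B^qx=x+z$, the components along $y$ cancel in
\[
((1-\alpha)A^q+\alpha B^q)x=\bigl((1-\alpha)\kappa+\alpha(1+\eta)\bigr)x.
\]
For small $\eta$, therefore, $x$ is an eigenvector of $\cA_{\alpha,q}(A,B)$ with eigenvalue less than $1$. This
contradicts Lemma \ref{L-4.6}. Hence $p\le q$.

Suppose next that $1<p\le q$. For $t>1$ let $A:=\diag(1/2,t)$, $x:=(\sqrt{1-t^{-p}},t^{-p/2})^T$ and
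$B=P:=xx^*$. Then $\<x,A^px\>\ge1$. Since $B^q\le I$ and the power $1/q$ is operator monotone,
\[
\<x,\cA_{\alpha,q}(A,B)x\>\le\<x,((1-\alpha)A^q+\alpha I)^{1/q}x\>
\le\bigl((1-\alpha)2^{-q}+\alpha\bigr)^{1/q}+t^{1-p}.
\]
This is less than $1$ for large $t$, which again contradicts Lemma \ref{L-4.6}. Hence $p\le1$.
\end{proof}

\subsection{$R_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.3}

In this subsection and the next we use the projections $P_0:=\diag(1,0)$ and $P_\eps:=v_\eps v_\eps^*$, where
$v_\eps:=(\cos\eps,\sin\eps)^T$. Lemma \ref{L-3.2} gives
\begin{equation}\label{F-4.3}
\lambda_1(\cA_{\alpha,q}(P_0,P_\eps))=1-{\alpha(1-\alpha)\over q}\,\eps^2+o(\eps^2),
\end{equation}
and the same expansion for the trace when $q<1$. The necessity parts below were already found by Hiai and are
rederived from \eqref{F-4.3} for convenience.

\begin{proposition}\label{P-4.8}
For each $\triangleleft\in\{\le_\lambda,\prec_{w\log},\prec_w\}$ we have
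$R_{\alpha,p}\triangleleft\cA_{\alpha,q}$ if and only if $\alpha(1-\alpha)p\le q$. Moreover,
$R_{\alpha,p}\le_\Tr\cA_{\alpha,q}$ if and only if $\alpha(1-\alpha)p\le q$ or $q\ge1$.
\end{proposition}

\begin{proof}
We have $R_{\alpha,p}(P_0,P_\eps)=(\cos\eps)^{2/p}P_0$, so the necessity follows from \eqref{F-4.3}.

For the sufficiency, by (K1), (K5) and the substitution of $A^q,B^q$ for $A,B$, it is enough to prove
$R_{\alpha,p}\le_\lambda\cA_{\alpha,1}$ for $p=1/(\alpha(1-\alpha))$. Use Theorem \ref{T-3.1} with
\[
w=(1-\alpha,\alpha)^T,\quad(r_1,r_2)=(\alpha,1-\alpha),\quad
Z_1=A^{1\over2\alpha}U,\quad Z_2=B^{1\over2(1-\alpha)},
\]
where the unitary $U$ is chosen so that $Z_1^*Z_2\ge0$. Then $M=(1-\alpha)A+\alpha B$ and
$\bar Z^*\bar Z-N=2\alpha(1-\alpha)(Z_1^*Z_2-I)$. The eigenvalues of $R_{\alpha,p}(A,B)$ are those of
$(Z_1^*Z_2)^{2/p}$. So $R_{\alpha,p}(A,B)$ has at most as many eigenvalues exceeding $1$ as $M$. Both means are
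homogeneous of degree one, so the same holds at every level $t>0$.
\end{proof}

\subsection{$\tSG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.4}

For this mean the eigenvalue order and the weak majorization behave differently.

\begin{theorem}\label{T-4.9}
\begin{itemize}
\item[(1)] $\tSG_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ if and only if $\alpha\le1/2$ and $(1-\alpha)p\le q$.
\item[(2)] For $\triangleleft\in\{\prec_{w\log},\prec_w\}$, $\tSG_{\alpha,p}\triangleleft\cA_{\alpha,q}$ if and
only if $(1-\alpha)p\le q$.
\item[(3)] $\tSG_{\alpha,p}\le_\Tr\cA_{\alpha,q}$ if and only if $(1-\alpha)p\le q$ or $q\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $S:=(A^{1/2}BA^{1/2})^{1/2}$. The matrix $\widetilde F_\alpha(A,B)$ has the same eigenvalues as
\begin{equation}\label{F-4.4}
A^{1-\alpha}(A^{-1}\#_\alpha B)A^{1-\alpha}=A^{1/2-\alpha}S^{2\alpha}A^{1/2-\alpha}.
\end{equation}

\emph{Sufficiency.}\enspace
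By (K1), (K5) and the substitution of $A^p,B^p$ for $A,B$, we may assume that $p=1$ and $q=1-\alpha$. If
$\alpha<1/2$, the matrix \eqref{F-4.4} is $R_{2\alpha,1}(A,S)$, and if $\alpha=1/2$ it is $S$. Since
$S=A^{1/2}(A^{-1}\#B)A^{1/2}$, it follows from (K4), \eqref{F-4.2} and \eqref{F-4.1} that
\[
\widetilde F_\alpha(A,B)\le_\lambda(1-2\alpha)A+2\alpha S
=A^{1/2}h_{1-\alpha}(A^{-1}\#B)A^{1/2}\le_\lambda\cA_{\alpha,1-\alpha}(A,B).
\]
For arbitrary $\alpha$, apply (K3) to \eqref{F-4.4} with $t=\alpha$, $X=S^2$ and $Y=A^{(1-2\alpha)/\alpha}$, as
in \cite[Proposition 4.33]{Hi}. Together with Proposition \ref{P-4.8} this gives
\[
\widetilde F_\alpha(A,B)\prec_{w\log}\bigl(A^{1-\alpha\over2\alpha}BA^{1-\alpha\over2\alpha}\bigr)^\alpha
=R_{\alpha,1/\alpha}(A,B)\le_\lambda\cA_{\alpha,1-\alpha}(A,B).
\]

\emph{Necessity.}\enspace
For $C>0$ and a unit vector $v$, \eqref{F-4.4} shows that $\widetilde F_\alpha(C,vv^*)$ has rank one, with
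nonzero eigenvalue
\begin{equation}\label{F-4.5}
\<v,Cv\>^{\alpha-1}\<v,C^{2-2\alpha}v\>.
\end{equation}
For $v=v_\eps$ and $C=\diag(1,\delta)$ this tends to $(\cos\eps)^{2\alpha}$ as $\delta\searrow0$. Comparing
$(\cos\eps)^{2\alpha/p}$ with \eqref{F-4.3} yields $(1-\alpha)p\le q$ in (1) and (2), and in (3) when $q<1$.

It remains to exclude $\alpha>1/2$ in (1). Let $C:=\diag(1,t)$ with $t>1$, and let $v$ be a unit vector with
$|v_2|^2=t^{2\alpha-2}$. Then $\<v,C^{2-2\alpha}v\>\le2$ and $\<v,Cv\>\ge t^{2\alpha-1}$, so \eqref{F-4.5} is
less than $1$ for large $t$. Fix such a $t$. For small $\delta>0$ the matrix $D:=vv^*+\delta(I-vv^*)$ satisfies
$\widetilde F_\alpha(C,D)<I$. Put $A:=C^{-1/p}$ and $B:=D^{-1/p}$. Since $\widetilde F_\alpha$ is compatible with
inversion,
\[
\tSG_{\alpha,p}(A,B)=\widetilde F_\alpha(C,D)^{-1/p}>I.
\]
On the other hand $A\le I$ and $Bv=v$, so $\<v,((1-\alpha)A^q+\alpha B^q)v\>\le1$. Hence
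$\lambda_2(\cA_{\alpha,q}(A,B))\le1$ for every $q$.
\end{proof}

\subsection{Spectral means of several matrices vs.\ $\cA_{w,q}$}\label{Sec-4.5}

The range $q<p$ allowed by Theorem \ref{T-4.2} disappears as soon as a third matrix is present.

\begin{theorem}\label{T-4.10}
Let $m\ge3$. Consider the assertion that $F^{1/p}\triangleleft\cA_{w,q}(A_1,\dots,A_m)$ whenever
$A_1,\dots,A_m>0$ and $F$ is a $w$-spectral mean of $A_1^p,\dots,A_m^p$.
\begin{itemize}
\item[(1)] For $\triangleleft\in\{\le,\le_\chao\}$ it is false for all $p,q$.
\item[(2)] For $\le_\near$ it holds if and only if $p\le\min\{q,1\}$.
\item[(3)] For $\triangleleft\in\{\le_\lambda,\prec_{w\log},\prec_w\}$ it holds if and only if $p\le q$.
\item[(4)] For $\le_\Tr$ it holds if and only if $p\le q$ or $q\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $A_2=\dots=A_m$, then $F_{1-w_1}(A_1^p,A_2^p)$ is a $w$-spectral mean of $A_1^p,\dots,A_m^p$. So (1) and the
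necessity in (2) follow from (K6) and Theorem \ref{T-4.4}. Proposition \ref{P-4.5} gives the sufficiency in (2)
and (3), and in (4) when $p\le q$.

Let $q\ge1$. If each $A_i^p$ is multiplied by a scalar $t_i>0$, then $F\prod_it_i^{w_i}$ is a $w$-spectral mean
of the new matrices. Normalizing $\lambda_1(A_i)=1$ and using Proposition \ref{P-4.5}, we get
$\lambda_1(F^{1/p})\le\prod_i\lambda_1(A_i)^{w_i}$. Relation \eqref{F-2.1} is inherited by antisymmetric tensor
powers. Hence the vector $(\lambda_j(F^{1/p}))_j$ is weakly log-majorized by $(\prod_i\lambda_j(A_i)^{w_i})_j$,
and by (K1),
\[
\Tr\,F^{1/p}\le\sum_j\prod_i\lambda_j(A_i)^{w_i}\le\sum_iw_i\Tr\,A_i\le\Tr\,\cA_{w,q}(A_1,\dots,A_m).
\]

Finally suppose that $r=q/p<1$. Let $L>0$, put $(c_1,c_2,L_1,L_2):=(w_2,-w_1,L,L)$, and for $i\ge3$ put $c_i:=0$
and $L_i:=-L(w_1+w_2)/(1-w_1-w_2)$. The matrices
\[
X_i:=\exp\begin{bmatrix}0&\eps c_i\\\eps c_i&L_i\end{bmatrix}
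\]
satisfy $\sum_iw_i\log X_i=0$. Let $F:=e_1e_1^*+\delta I$ and $A_i^p:=X_iFX_i$, and let $\delta\searrow0$. Then
$F^{1/p}\to e_1e_1^*$ and $A_i^q\to(z_iz_i^*)^r$ with $z_i:=X_ie_1$. Expanding the exponential, we see that
Lemma \ref{L-3.2} applies with
\[
a_i=c_i^2\,{e^L-1-L\over L^2},\qquad b_i=c_i\,{e^L-1\over L}.
\]
Here $\sum_iw_ib_i=0$, so
\[
c={w_1c_1^2+w_2c_2^2\over L^2}\bigl(2r(e^L-1-L)-(1-r)(e^L-1)^2\bigr),
\]
which is negative for large $L$. For small $\eps$ the largest eigenvalue of the limit of $\cA_{w,q}$ is then less
than $1$, and so is its trace if $q<1$. This proves the necessity in (3) and (4).
\end{proof}

\subsection{$\cH_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.6}

The next proposition answers the question raised in remark (4) of \cite[Sec.~5]{Hi}. The case $\alpha=1/2$ is
contained in \cite{AuH}.

\begin{proposition}\label{P-4.11}
$\cH_{\alpha,p}\le\cA_{\alpha,q}$ if and only if $p\ge1$ and $q\ge1$.
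\end{proposition}

\begin{proof}
For $p,q\ge1$ we have $\cH_{\alpha,p}\le\cH_{\alpha,1}\le\cA_{\alpha,1}\le\cA_{\alpha,q}$. Inversion exchanges
the roles of $p$ and $q$, so for the converse it suffices to prove $p\ge1$.

Let $A:=\diag(1,x)$ with $0<x<1$, and $v:=v_\eps$. The inequality extends by continuity to $B=vv^*$, where
$\cH_{\alpha,p}(A,B)=((1-\alpha)\<v,A^{-p}v\>+\alpha)^{-1/p}vv^*$. With $M:=(1-\alpha)A^q+\alpha vv^*$ it says
that
\[
\<v,M^{-1/q}v\>\le\bigl((1-\alpha)\<v,A^{-p}v\>+\alpha\bigr)^{1/p}
=1+{1-\alpha\over p}(x^{-p}-1)\eps^2+o(\eps^2).
\]
We have $M\le I$ and $M=\begin{bmatrix}1&\alpha\eps\\\alpha\eps&k\end{bmatrix}+O(\eps^2)$ with
$k:=(1-\alpha)x^q$. So $\lambda_2(M)=k+o(1)$, and a corresponding unit eigenvector is
$(-\alpha\eps/(1-k),1)^T+O(\eps^2)$. Hence
\[
\<v,M^{-1/q}v\>\ge1+(k^{-1/q}-1)\Bigl(1-{\alpha\over1-k}\Bigr)^2\eps^2+o(\eps^2).
\]
Compare the coefficients of $\eps^2$ and let $x\searrow0$. The lower coefficient is asymptotic to
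$(1-\alpha)^{2-1/q}x^{-1}$, while the upper one is $O(x^{-p})$. Therefore $p\ge1$.
\end{proof}

The table collects the conditions under which each mean is below the quasi-arithmetic mean of exponent $q$. Every
condition is necessary and sufficient. We write $a:=\max\{\alpha,1-\alpha\}$. The entries ``never'' in the first
three columns are Hiai's results (K6), and the near order entry for $\tSG_{\alpha,p}$ combines (K6) with
Theorem \ref{T-4.4}.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
&$R_{\alpha,p}$&$SG_{\alpha,p}$&$\tSG_{\alpha,p}$&spectral, $m\ge3$\\\hline
$\le$, $\le_\chao$&never&never&never&never\\\hline
$\le_\near$&never&$p\le\min\{q,1\}$&
$\begin{array}{c}\alpha=1/2\mbox{ and}\\p\le\min\{q,1\}\end{array}$&$p\le\min\{q,1\}$\\\hline
$\le_\lambda$&$\alpha(1-\alpha)p\le q$&$ap\le q$&
$\begin{array}{c}\alpha\le1/2\mbox{ and}\\(1-\alpha)p\le q\end{array}$&$p\le q$\\\hline
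$\prec_{w\log}$, $\prec_w$&$\alpha(1-\alpha)p\le q$&$ap\le q$&$(1-\alpha)p\le q$&$p\le q$\\\hline
$\le_\Tr$&$\begin{array}{c}\alpha(1-\alpha)p\le q\\\mbox{or }q\ge1\end{array}$&
$\begin{array}{c}ap\le q\\\mbox{or }q\ge1\end{array}$&
$\begin{array}{c}(1-\alpha)p\le q\\\mbox{or }q\ge1\end{array}$&
$\begin{array}{c}p\le q\\\mbox{or }q\ge1\end{array}$\\\hline
\end{tabular}
\end{center}

\section{Concluding remarks}\label{Sec-5}

(1)\enspace
Together with the tables for the arithmetic, Log-Euclidean and geometric means in \cite{Hi}, the table above
decides every inequality \eqref{F-1.2} considered there. It also covers $\prec_{w\log}$, which was set aside in
that paper. The orderings $\le_\lambda$ and $\prec_w$ lead to the same range for $R_{\alpha,p}$ and
$SG_{\alpha,p}$. For $\tSG_{\alpha,p}$ they do so only when $\alpha\le1/2$.

(2)\enspace
Hiai suggested that larger matrices might be needed to sharpen his necessary conditions. All our counterexamples
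are $2\times2$ except the one for the near order with $p>q$. There a third dimension lets us make a vector of the
compression an exact eigenvector of $\cA_{\alpha,q}(A,B)$. We have not determined the range of the near order
inequality when it is restricted to $2\times2$ matrices.

(3)\enspace
By Theorem \ref{T-3.1} and scaling, \eqref{F-1.3} and \eqref{F-1.4} hold in every von Neumann algebra in the
following sense. For each $t>0$, the spectral projection of the left side for $(t,\infty)$ is equivalent to a
subprojection of the corresponding projection of the right side. In a semifinite algebra this orders the
generalized singular numbers of the positive part of the left side and of the right side.

(4)\enspace
The characterization of $\#_\alpha$ in \cite{FMVW} does not survive the passage from the Loewner order to the near
order. By Theorem \ref{T-4.4}, each $SG_{\alpha,p}$ with $0<p\le1$ is below $(1-\alpha)A+\alpha B$ in the near
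order, and these means respect direct sums and tensor products. It would be interesting to describe all means
with these properties. Another open question is the analogue of Theorem \ref{T-4.1} for $q>p$ and a general
function $f$.

\end{document}
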